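\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\hA}{\hat{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
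\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\title[Igusa's theorem for group schemes]{Igusa's rationality theorem for group schemes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count points modulo $t^n$ on any scheme of finite type over $\Fq[[t]]$ whose generic fibre is a group scheme, not necessarily smooth, affine or commutative, and prove that the generating series is rational. There is no restriction on the characteristic or the dimension, and resolution of singularities is not used. We find a denominator for the series and show that the Greenberg function is eventually affine, with slope a power of $p$. More generally, we prove that the multivariable Igusa zeta function of a finite arrangement of cosets in an algebraic group is rational. This yields Denef's rationality theorem for families defined by first-order formulas in congruences to cosets.
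\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Igusa \cite{Ig}, extended to systems of equations by Meuser \cite{Me}, if $X$ is a scheme of finite type over the ring of integers $R$ of a $p$-adic field with uniformizer $t$, then the Poincar\'e series
\begin{equation}\label{eq:P}
P_X(T)=\sum_{n\geq 0}\#X(R/t^n)\,T^n
\end{equation}
is a rational function, as Borevich and Shafarevich had conjectured. Denef \cite{De} later obtained the same conclusion for the volumes of any definable family of bounded sets.

For $R=\Fq[[t]]$ the rationality of \eqref{eq:P} is a long-standing open problem. The known proofs use resolution of singularities or cell decomposition, and neither is available over $K=\Fq((t))$. The difficulty is present even when the generic fibre $X_K$ is a group scheme. In characteristic zero such a fibre is smooth and Hensel's lemma suffices. In characteristic $p$ it may fail to be smooth at every point, as often happens for stabilizers and for kernels of inseparable homomorphisms. Since $K$ is imperfect, the rate of growth of $\#X(R/t^n)$ is then not even determined by the geometric generic fibre (Example~\ref{eg:main}).

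In this paper we solve the problem for group schemes and their torsors, and more generally for finite arrangements of cosets, in every characteristic and every dimension. We do not solve it for arbitrary $X$. Our hypothesis is that near each rational point the subschemes under consideration are formal subgroups for a common formal group law; we then say that they are of \emph{group type} (\S\ref{ssec:grouptype}).

We start by ignoring the valuation on $K$. Given formal subgroups $H_1,\ldots,H_r$, we study the set of arcs with coefficients in $K$ that have contact at least $n_j$ with $H_j$ for each $j$. By degenerating the formal group to a graded algebraic group (\S\ref{ssec:graded}), we show that this set is a polydisc in suitable coordinates (\S\ref{ssec:boxes}). The coordinates depend on $(n_1,\ldots,n_r)$ and may diverge. Artin approximation and Maclagan's theorem on antichains of monomial ideals (\S\ref{ssec:newton}) allow us to replace them by finitely many convergent systems of coordinates, each valid on a polyhedral cone (\S\ref{ssec:atlas}).

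With this finite atlas in hand we restore the valuation. A compactness argument transfers the description from arcs to $K$-points, up to a bounded error (\S\ref{ssec:points}), and this is enough to compute volumes exactly (\S\ref{ssec:local}). We arrive at the main theorem of the paper.

\begin{theorem*}[Thm.~\ref{thm:zeta}]
Let $Y$ be a smooth $K$-variety with a nowhere vanishing form $\omega$ of top degree, and let $\Omega\subset Y(K)$ be compact and open. Let $f_1,\ldots,f_r$ be tuples of regular functions on $Y$ whose zero schemes are of group type. Then
\[
\int_\Omega \|f_1\|^{s_1}\cdots\|f_r\|^{s_r}\,|\omega|
\]
is a rational function of $q^{-s_1},\ldots,q^{-s_r}$. The same holds after twisting by any locally constant function of the angular components of the $f_j$.
\end{theorem*}

For a single group scheme $H$ of finite type over $K$ we can say more. The group $H(K)$ is an analytic manifold, and we attach to $H$ positive integers $m_1,\ldots,m_e$, where $e=\dim\Lie H-\dim H(K)$ (\S\ref{ssec:one}). Let $M$ be the largest of these, with $M=0$ if $e=0$, and set
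\[
a_H=\dim\Lie H-\sum_{i=1}^e p^{-m_i}.
\]
Recall that the Greenberg function $\beta_X(n)$ is the least $m\geq n$ such that $X(R/t^m)$ and $X(R)$ have the same image in $X(R/t^n)$.

\begin{theorem*}[Thm.~\ref{thm:poincare}]
If $X$ is of finite type over $R$ and $X_K$ is a torsor under $H$, then
\[
\bigl(1-q^{p^Ma_H}T^{p^M}\bigr)P_X(T)
\]
is a polynomial. If $X(R)$ is not empty, then $\beta_X(n)-p^Mn$ is eventually constant.
\end{theorem*}

The model $X$ need not be flat or separated, and the group law need not extend to it.

\subsection*{Application to orbits and definable families}
Treating several subgroups at once gives control of images as well as kernels. Let $G$ be a smooth group scheme of finite type over $R$. Consider the families of subsets of $G(R)^k$ obtained from conditions of the form ``$g\in aH$ modulo $t^{n_j}$'', with $H\subset G^k$ a closed subgroup scheme, by means of Boolean connectives and quantifiers over $G(R)$. We show that the volumes of every such family have a rational generating series in $n_1,\ldots,n_r$ (\S\ref{ssec:definable}). For $G=\Ga$ this covers all first-order formulas in congruences between additive polynomials and constants. We also show that the series counting the points of an orbit modulo $t^n$ is rational (\S\ref{ssec:orbits}).

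\subsection*{Relation to other work.}
In characteristic $p$, rationality is known for polynomials of certain special shapes. These include the semiquasihomogeneous and the Newton non-degenerate polynomials of Z\'u\~niga-Galindo \cite{Z1,Z2}, and some hybrid polynomials in three variables \cite{YH}. It is also known for fixed equations over $\ZZ$ when $p$ is large; see \cite{Ng}, where the general case is recorded as open. A proof of resolution of singularities for $p$ large relative to the dimension is sketched in \cite{JS}, and resolution in all characteristics is claimed in \cite{Ti}. We use neither. Our last step is a computation on cones of the kind familiar from the non-degenerate case. The new point is to produce finitely many coordinate systems in which such a computation can be made.

Greenberg \cite{Gr} bounded $\beta_X$ by an affine function. For varieties in characteristic zero it is eventually affine on congruence classes \cite[\S 8]{DL}. The behaviour of Greenberg transforms of finite group schemes as the level grows is studied in \cite{BGA}.

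Several ideas in the proofs have earlier sources. Changing variables until a principal part has no rational zero is the method of Tits \cite[App.~B]{CGP} and of van den Dries and Kuhlmann \cite{DK} for additive polynomials. Passing to the Zariski closure of a group of rational points comes from group smoothening \cite[\S 7.1]{BLR}. Extremal weighted centres are used in characteristic zero in \cite{ATW}, and strong approximation is applied to Newton polyhedra in \cite{PR}. The elimination of quantifiers in \S\ref{ssec:definable} is a version, with measures and parameters, of the Baur--Monk argument \cite[Ch.~2]{Pr}. The theory of $\mathbb F_p((t))$ as a module over additive polynomials was shown to be model complete by Rohwer and decidable by Onay \cite{On}.

\tableofcontents

\section{Definitions and recollections}\label{sec:defs}

\subsection{Notations}\label{ssec:notation}

From now on $q$ is a power of a prime $p$, $R=\Fq[[t]]$ and $K=\Fq((t))$, with valuation $v$. For $a\in K^s$ we set $v(a)=\min_i v(a_i)$ and $\|a\|=q^{-v(a)}$. The angular component of $a\neq0$ is $\ac(a)=t^{-v(a)}a$. A vector $\rho\in\QQ^d$ is \emph{positive} if all its entries are, and $|\rho|$ denotes the sum of its entries. The set $\NN$ contains $0$.

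Let $d\geq1$ and let $\hA=K[[z_1,\ldots,z_d]]$, with maximal ideal $\m$. Let $A\subset\hA$ be the henselization of $K[z]$ at the origin. By the analytic inverse function theorem, every element of $A$ converges near the origin of $K^d$. If $z$ is a system of \'etale coordinates centred at a $K$-point of a smooth variety, then functions regular at that point lie in $A$.

We will use two finiteness theorems. The first combines strong approximation in $\hA$ \cite{PP} with Artin approximation \cite[Thm.~1.10]{Ar}; see also \cite{Ro}.

\begin{theorem}\label{thm:artin}
If a finite system of polynomial equations with coefficients in $A$ has a solution in $\hA/\m^N$ for every $N$, then it has a solution in $A$.
\end{theorem}

\begin{theorem}[{Maclagan \cite[Thm.~1.1]{Ma}}]\label{thm:maclagan}
In a polynomial ring over a field in finitely many variables, every set of pairwise incomparable monomial ideals is finite.
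\end{theorem}

\subsection{Subschemes of group type}\label{ssec:grouptype}

\begin{definition}\label{def:grouptype}
Proper ideals $I_1,\ldots,I_r$ of $\hA$ are of \emph{group type} if there is a $d$-dimensional formal group law over $K$, not necessarily commutative, whose comultiplication $\Delta$ satisfies
\[
\Delta(I_j)\subset I_j\hat\otimes\hA+\hA\hat\otimes I_j\qquad(1\leq j\leq r).
\]
Closed subschemes $X_1,\ldots,X_r$ of a smooth $K$-variety $Y$ are of \emph{group type} if, for each $\xi\in Y(K)$, the ideals in $\hat{\mathcal O}_{Y,\xi}$ of those $X_j$ that contain $\xi$ are of group type.
\end{definition}

\begin{example}\label{eg:cosets}
Let $G$ be a smooth algebraic group over $K$. Suppose each $X_j\subset G$ is a torsor under a closed subgroup scheme $H_j$ acting by right translation, such as a non-empty fibre of a homomorphism over a $K$-point. If $\xi\in X_j(K)$ then $\xi^{-1}X_j=H_j$. Hence $X_1,\ldots,X_r$ are of group type.
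\end{example}

The next lemma frees us from the need for an ambient group.

\begin{lemma}\label{lem:embed}
Let $H$ be a group scheme of finite type over $K$. Any two surjections of $K$-algebras $\hA\to\hat{\mathcal O}_{H,1}$ differ by an automorphism of $\hA$. If $d$ is large enough, their kernels are non-zero ideals of group type.
\end{lemma}

\begin{proof}
Fix minimal generators $b_1,\ldots,b_s$ of the maximal ideal of $\hat{\mathcal O}_{H,1}$. Given a surjection, lift them to $y_1,\ldots,y_s\in\m$ and complete these to minimal generators of $\m$ using elements of the kernel. In these coordinates the surjection is $y\mapsto(b_1,\ldots,b_s,0,\ldots,0)$. This proves the first claim.

For the second it now suffices to embed $H^0$ as a closed subgroup of a smooth group $G$, since we may then use $H^0\times0\subset G\times\Ga^{d-\dim G}$. Assume therefore that $H$ is connected. By \cite[Thms.~1 and 2]{Br} it has a smooth central subgroup $Z$ with $H/Z$ affine, and a normal affine subgroup $L$ with $H/L$ proper. Replacing $L$ by the preimage of a high Frobenius kernel of $H/L$, we may assume that $H/L$ is smooth, hence an abelian variety. Then $H/LZ$ is an affine abelian variety, so it is trivial. Thus $H=(L\times Z)/D$, with $D=L\cap Z$ embedded antidiagonally.

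Choose a faithful representation $L\subset\GL(V)$ and let $L'$ be the centralizer of $D$ in $\GL(V)$. It is the unit group of the algebra $\End_D(V)$, so it is smooth. It contains $L$, and $D$ is central in $L'\times Z$. We may take $G=(L'\times Z)/D$.
\end{proof}

\subsection{Arcs and boxes}\label{ssec:arcs}

A \emph{chart} is a tuple $x=(x_1,\ldots,x_d)$ generating $\m$; it is \emph{algebraic} if its entries lie in $A$. An \emph{arc} is a local homomorphism of $K$-algebras $\gamma:\hA\to K[[\eps^{1/N}]]$, for some $N$. We write $f(\gamma)$ for the image of $f$, and $\ord$ for the order in $\eps$. A chart identifies arcs with $d$-tuples of series of positive order. For a chart $x$ and a positive $\rho\in\QQ^d$, the \emph{box} with \emph{weights} $\rho$ is
\[
B(x,\rho)=\{\gamma\mid\ord x_i(\gamma)\geq\rho_i\text{ for all }i\}.
\]

Give the monomial $x^\alpha$ the weight $\alpha\cdot\rho$. For $f\in\hA$, let $[f]_m$ be its part of weight $m$, which is a polynomial, and let $w(f)$ be the least $m$ with $[f]_m\neq0$. The \emph{reduction} $\bar\gamma\in K^d$ of $\gamma\in B(x,\rho)$ has as its $i$-th entry the coefficient of $\eps^{\rho_i}$ in $x_i(\gamma)$. If $w(f)\geq m$ then
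\begin{equation}\label{eq:lead}
f(\gamma)=[f]_m(\bar\gamma)\,\eps^m+\text{terms of higher order}.
\end{equation}
Reduction is surjective and $K$ is infinite, so
\begin{equation}\label{eq:w}
w(f)=\min_{\gamma\in B(x,\rho)}\ord f(\gamma).
\end{equation}
In particular the box and the function $w$ determine each other. For a tuple $f$, we apply $[\ ]_m$ to each entry, and $w$ and $\ord$ denote the minimum over the entries.

\begin{lemma}\label{lem:compare}
If $B(x',\rho')\subset B(x,\rho)$ and $|\rho'|\leq|\rho|$, then the two boxes are equal and $\rho'$ is a permutation of $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:w} we have $w'\geq w$. The Jacobian matrix of $x$ with respect to $x'$ is invertible at the origin, so after reordering $x'$ we may assume that the monomial $x'_i$ occurs in $x_i$ for each $i$. Then $\rho'_i\geq w'(x_i)\geq\rho_i$, and so $\rho'=\rho$. For each $m$, the ideals $\{w\geq m\}\subset\{w'\geq m\}$ now have the same finite colength, namely the number of $\alpha$ with $\alpha\cdot\rho<m$. Hence $w=w'$.
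\end{proof}

\subsection{Recollections on Presburger sets}\label{ssec:presburger}

A subset of $\ZZ^r$ is \emph{Presburger} if it is a Boolean combination of sets defined by affine inequalities and congruences with integer coefficients.

\begin{definition}
A function on a Presburger set is \emph{monomial} if the set has a finite partition into Presburger pieces, on each of which the function is $n\mapsto cq^{\ell(n)}$. Here $c\in\QQ_{\geq0}$, and $\ell$ is an affine function with rational coefficients that takes integer values on the piece.
\end{definition}

Products of monomial functions are monomial, as are quotients by nowhere vanishing ones.

\begin{lemma}\label{lem:presburger}
Let $\phi$ be a $\QQ$-linear combination of monomial functions on $\NN^r$. Then:
\begin{enumerate}
\item $\sum_n\phi(n)T^n$ is a rational function of $T=(T_1,\ldots,T_r)$, with denominator a product of factors $1-q^aT^b$, where $a\in\ZZ$ and $b\in\NN^r\setminus\{0\}$;
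\item the set on which $\phi$ vanishes is Presburger.
\end{enumerate}
\end{lemma}

\begin{proof}
A Presburger subset of $\NN^r$ is a finite disjoint union of sets $b_0+\NN b_1+\cdots+\NN b_k$, with $b_1,\ldots,b_k\in\NN^r$ linearly independent \cite{GS,ES}. Summing geometric series gives (1).

For (2) we may work on a piece where $\phi=\sum c_iq^{\ell_i}$ with all $c_i\neq0$, and use induction on the number of terms. Where one $\ell_i$ exceeds all the others by more than a suitable constant, $\phi$ does not vanish. The rest of the piece is a finite union of Presburger sets on each of which two of the $\ell_i$ differ by a fixed integer. There the two terms may be merged.
\end{proof}

\section{Contact loci of formal subgroups}\label{sec:formal}

In this section we describe the arcs having prescribed contact with finitely many formal subgroups. Fix ideals $I_1,\ldots,I_r$ of group type, for a formal group law with comultiplication $\Delta$ and antipode $\iota$. This law makes the set of arcs into a group. Set $I_0=\m$, which also satisfies the condition of Definition~\ref{def:grouptype}. Choose a finite tuple $f_j$ generating $I_j$, with $f_0=z$. For positive $n=(n_0,\ldots,n_r)\in\QQ^{r+1}$, the \emph{contact locus} is
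\[
S(n)=\{\gamma\mid\ord f_j(\gamma)\geq n_j\text{ for }0\leq j\leq r\}.
\]

\subsection{The graded group of a box}\label{ssec:graded}

Fix $n$. Call a pair $(x,\rho)$ \emph{admissible} if $B(x,\rho)$ is a group of arcs contained in $S(n)$. By \eqref{eq:w}, applied in $d$ and in $2d$ variables, this means that
\begin{equation}\label{eq:adm}
w(f_j)\geq n_j,\qquad w(\Delta x_i)\geq\rho_i,\qquad w(\iota x_i)\geq\rho_i
\end{equation}
for all $i$ and $j$. The condition for $j=0$ says that every $\rho_i$ is at least $n_0$.

\begin{lemma}\label{lem:minimal}
There is an admissible pair for which $|\rho|$ is minimal.
\end{lemma}

\begin{proof}
Set $\nu=\max_jn_j$. The pair $(z,(\nu,\ldots,\nu))$ is admissible, so we need only consider weights with $\rho_i\geq n_0$ and $|\rho|\leq d\nu$. For such weights, monomials of degree greater than $d\nu/n_0$ impose no condition in \eqref{eq:adm}. The weights admissible for a given chart therefore form a rational polytope, which depends only on which monomials of bounded degree occur in the $f_j$, $\Delta x_i$ and $\iota x_i$. Only finitely many polytopes arise, and $|\rho|$ attains its minimum on each non-empty one.
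\end{proof}

Let $(x,\rho)$ be admissible. Equip $N=\Spec K[x]$ with the multiplication given by the polynomials $[\Delta x_i]_{\rho_i}$ and the inversion given by the $[\iota x_i]_{\rho_i}$. By \eqref{eq:lead}, the surjective reduction map $B(x,\rho)\to N(K)$ respects these operations. The group axioms thus hold on $N(K)$, and so they hold identically. Hence $N$ is a smooth algebraic group, and $K[x]$ is a Hopf algebra graded by weight. After clearing denominators, the grading gives an action of $\Gm$ on $N$ by automorphisms.

\begin{lemma}\label{lem:additive}
Each entry of $[f_j]_{n_j}$ is a homomorphism $N\to\Ga$.
\end{lemma}

\begin{proof}
Write $f_j=(g_1,\ldots,g_s)$ and let $f$ be one of these entries. By hypothesis,
\[
\Delta f=\sum_l g_l(x)\,a_l(x,x')+\sum_l b_l(x,x')\,g_l(x')
\]
for some series $a_l$ and $b_l$. Setting $x'=0$ gives $f(x)=\sum g_l(x)a_l(x,0)$, and similarly $f(x')=\sum b_l(0,x')g_l(x')$. Therefore
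\[
\Delta f-f(x)-f(x')=\sum_l g_l(x)\bigl(a_l(x,x')-a_l(x,0)\bigr)+\sum_l\bigl(b_l(x,x')-b_l(0,x')\bigr)g_l(x').
\]
The right side has weight greater than $n_j$. Since $[\Delta f]_{n_j}$ is the comultiplication of $N$ applied to $[f]_{n_j}$, taking parts of weight $n_j$ gives the lemma.
\end{proof}

\subsection{Contact loci are boxes}\label{ssec:boxes}

\begin{proposition}\label{prop:anisotropic}
If $(x,\rho)$ is admissible and $|\rho|$ is minimal, then the origin is the only common zero in $K^d$ of $[f_0]_{n_0},\ldots,[f_r]_{n_r}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:additive} the common zeros form a normal subgroup $Z$ of $N(K)$, and it is stable under $\Gm(K)$. Suppose that $Z$ is not trivial. Then it is infinite. Let $N'$ be its Zariski closure. The closure of a set of rational points is geometrically reduced, so $N'$ is a smooth subgroup of positive dimension. Since $N(K)$ and $\Gm(K)$ are Zariski dense, $N'$ is normal and stable under $\Gm$.

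The quotient $N/N'$ is a smooth affine group of some dimension $k<d$. Its coordinate ring is a graded Hopf subalgebra $Q\subset K[x]$. It contains the entries of every $[f_j]_{n_j}$, since these are homomorphisms that kill $N'$. Choose homogeneous $y_1,\ldots,y_k\in Q$ giving a basis of the cotangent space of $N/N'$ at the identity. They generate $Q$, by the graded form of Nakayama's lemma. The map $N\to N/N'$ is smooth, so their linear parts are independent, and we may complete them to a chart $y$ using some of the $x_i$.

This is a graded change of variables. It permutes the weights and alters neither the box nor the decomposition of a series by weight. We may therefore assume that $Q=K[x_1,\ldots,x_k]$. Then only the first $k$ coordinates occur in the polynomials
\begin{equation}\label{eq:initial}
[f_j]_{n_j}\quad(0\leq j\leq r),\qquad[\Delta x_i]_{\rho_i},\quad[\iota x_i]_{\rho_i}\quad(1\leq i\leq k).
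\end{equation}

For a small rational $\eta>0$, set $\rho'_i=\rho_i$ for $i\leq k$ and $\rho'_i=(1-\eta)\rho_i$ for $i>k$. The weight of each monomial is multiplied by a factor between $1-\eta$ and $1$. So the conditions \eqref{eq:adm} on $\Delta x_i$ and $\iota x_i$ hold for $\rho'$ when $i>k$. In the remaining conditions, the monomials for which equality held are those in \eqref{eq:initial}, and they keep their weight. All other monomials exceeded the required bound by at least $1/D$, where $D$ is a common denominator for $\rho$ and $n$, and so they still meet it when $\eta$ is small. Thus $(x,\rho')$ is admissible, contrary to minimality.
\end{proof}

\begin{theorem}\label{thm:box}
For every positive $n$, the contact locus $S(n)$ is a box. Each of its weights has the form $n_j/p^m$, with $0\leq j\leq r$ and $m\in\NN$.
\end{theorem}

\begin{proof}
Choose $(x,\rho)$ as in Lemma~\ref{lem:minimal}, so that $B(x,\rho)\subset S(n)$. Let $\gamma\in S(n)$ be a non-constant arc and set $\lambda=\min_i\ord x_i(\gamma)/\rho_i$. Then $\gamma$ lies in $B(x,\lambda\rho)$ and has non-zero reduction there. By Proposition~\ref{prop:anisotropic} and \eqref{eq:lead}, we have $\ord f_j(\gamma)=\lambda n_j$ for some $j$. Hence $\lambda\geq1$, and $S(n)=B(x,\rho)$.

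By Lemma~\ref{lem:additive} and Proposition~\ref{prop:anisotropic}, the $[f_j]_{n_j}$ embed $N(K)$ in a $K$-vector space. By density, $N$ is commutative and killed by $p$. Every smooth affine group with these properties embeds in a vector group \cite[Lemma~B.1.10]{CGP}, so $K[x]$ is generated by homomorphisms $N\to\Ga$. The homogeneous parts of such a homomorphism are again homomorphisms. We may thus choose homogeneous homomorphisms $u_1,\ldots,u_d$, of weights $\rho_1,\ldots,\rho_d$, whose linear parts form a basis. They generate $K[x]$ and identify $N$ with $\Ga^d$.

Each entry of $[f_j]_{n_j}$ is now a linear combination of monomials $u_i^{p^m}$. By Proposition~\ref{prop:anisotropic}, every $u_i$ occurs in one of these entries. This gives $p^m\rho_i=n_j$ for some $m$ and $j$.
\end{proof}

\subsection{Minimal Newton diagrams}\label{ssec:newton}

From now on we assume that the entries of the $f_j$ lie in $A$. For a chart $x$, let $E_j(x)\subset\NN^d$ be the set of $\alpha$ such that $x^\alpha$ is divisible by a monomial occurring in the expansion of $f_j$ in $x$. The following result does not use the group law.

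\begin{proposition}\label{prop:newton}
There is a finite set $\mathcal C$ of algebraic charts such that, for every chart $x$, some $y\in\mathcal C$ satisfies $E_j(y)\subset E_j(x)$ for all $j$.
\end{proposition}

\begin{proof}
Consider tuples $E=(E_0,\ldots,E_r)$ of subsets of $\NN^d$ with $E_j+\NN^d=E_j$, ordered by inclusion. Let $F_j$ be the finite set of minimal elements of $E_j$. Say that a chart $x$ \emph{realizes} $E$ if $E_j(x)\subset E_j$ for all $j$. Equivalently, $x$ is part of a solution $(x,h,a,u)$ in $\hA$ of the system
\[
f_j=\sum_{\alpha\in F_j}x^\alpha h_{j,\alpha},\qquad x_i=\sum_l a_{il}z_l,\qquad u\det(a_{il})=1.
\]
This is a polynomial system with coefficients in $A$. By Theorem~\ref{thm:artin}, every realized tuple is realized by an algebraic chart.

Let $E$ be the intersection of a non-empty chain of realized tuples. For each $N$, some member of the chain agrees with $E$ in degrees less than $N$, and a chart realizing that member solves the system for $E$ modulo $\m^N$. By Theorem~\ref{thm:artin} again, $E$ is realized. Zorn's lemma now shows that every realized tuple contains a minimal one.

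Attach to $E$ the monomial ideal generated by the $\tau_jz^\alpha$ with $\alpha\in E_j$, where $\tau_0,\ldots,\tau_r$ are new variables. This preserves and reflects inclusions, so by Theorem~\ref{thm:maclagan} there are finitely many minimal realized tuples. Let $\mathcal C$ contain an algebraic chart realizing each of them.
\end{proof}

\subsection{A finite atlas}\label{ssec:atlas}

\begin{proposition}\label{prop:atlas}
There are finitely many triples $(\sigma,x,\rho)$ such that:
\begin{enumerate}
\item the $\sigma$ are closed polyhedral cones of dimension $r+1$ whose union is $\QQ_{\geq0}^{r+1}$;
\item $x$ is an algebraic chart, and $\rho=(\rho_1,\ldots,\rho_d)$ is a tuple of linear forms, each of the shape $n\mapsto n_j/p^m$;
\item $S(n)=B(x,\rho(n))$ for every positive $n\in\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y\in\mathcal C$ and positive $n$, let $\Pi_y(n)$ be the set of $\rho\in\QQ^d$ with $\alpha\cdot\rho\geq n_j$ for all $j$ and all minimal $\alpha\in E_j(y)$. These inequalities include $\rho_i\geq n_0$, and they say that $B(y,\rho)\subset S(n)$. The polyhedron $\Pi_y(n)$ is not empty, and $|\rho|$ attains its minimum at a vertex. A vertex is obtained by turning $d$ independent inequalities into equalities. So it equals $L(n)$, where $L$ belongs to a finite set of linear maps that does not depend on $n$.

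Let $\lambda(n)$ be the least value of $|\rho|$ on $\bigcup_y\Pi_y(n)$. Call $(y,L)$ \emph{optimal at $n$} if $L(n)\in\Pi_y(n)$ and $|L(n)|=\lambda(n)$. We claim that then $S(n)=B(y,L(n))$. Indeed, $S(n)=B(x',\rho')$ for some $x'$ and $\rho'$ by Theorem~\ref{thm:box}. By Proposition~\ref{prop:newton}, $\rho'$ lies in $\Pi_{y'}(n)$ for some $y'\in\mathcal C$. Hence $|L(n)|\leq|\rho'|$, and the claim follows from Lemma~\ref{lem:compare}.

Whether $(y,L)$ is optimal at $n$ depends only on the signs of the finitely many linear forms $\alpha\cdot L'(n)-n_j$ and $|L'(n)|-|L''(n)|$. Those which are not identically zero cut the orthant into closed chambers $\sigma$. For each chamber, one pair $(y,L)$ is optimal throughout the interior. The function $\lambda$ is homogeneous of degree one and non-decreasing in each variable, so it is continuous on positive vectors. Hence $(y,L)$ is optimal at every positive $n\in\sigma$. We take the triple $(\sigma,y,L)$.

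It remains to find the shape of $L_i$. By Theorem~\ref{thm:box} and Lemma~\ref{lem:compare}, at each positive $n\in\sigma$ we have $L_i(n)=n_j/p^m$ for some $j$ and $m$. Since $L_i(n)\geq n_0$, the exponent $m$ is bounded on a small ball in the interior of $\sigma$. Such a ball is not covered by finitely many hyperplanes, so $L_i$ is one of the forms $n_j/p^m$.
\end{proof}

\section{Volumes of contact loci over local fields}\label{sec:volumes}

\subsection{From arcs to points}\label{ssec:points}

We keep the notation of Section~\ref{sec:formal} and now evaluate the $f_j$ at points $g\in K^d$ near the origin. Write $U_c$ for the ball $\{v(z)\geq c\}$.

Fix one of the triples $(\sigma,x,\rho)$. The chart $x$ is an analytic system of coordinates near the origin. Let $F_j$ be the set of minimal elements of $E_j(x)$. Grouping the terms of the expansion of $f_j$, we may write
\begin{equation}\label{eq:expand}
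f_j=\sum_{\alpha\in F_j}x^\alpha h_{j,\alpha},
\end{equation}
where the $h_{j,\alpha}$ are tuples of convergent series. The linear forms
\[
\ell_{j,\alpha}(n)=\alpha\cdot\rho(n)-n_j\qquad(\alpha\in F_j)
\]
are non-negative on $\sigma$. In particular $\rho_i(n)\geq n_0$ there. Fix generators $u_1,\ldots,u_s$ of $\sigma$ such that all the $u_l$ and $\rho(u_l)$ have integer entries.

We first need a version of Proposition~\ref{prop:anisotropic} that holds on the whole of $\sigma$, including the boundary of the orthant.

\begin{lemma}\label{lem:faces}
Let $u\in\sigma$, and let $a\in K^d$ be non-zero, with $a_i=0$ whenever $\rho_i(u)=0$. Then for some $j$,
\[
\sum_{\alpha\in F_j,\ \ell_{j,\alpha}(u)=0}a^\alpha h_{j,\alpha}(0)\neq0 .
\]
\end{lemma}

\begin{proof}
The formulas $x_i(\gamma)=a_i\eps^{\rho_i(u)}$ define an arc. If all the sums vanish then, by \eqref{eq:expand}, $\ord f_j(\gamma)$ exceeds the $j$-th entry of $u$ for every $j$. Choose a positive $u'\in\sigma$. For small rational $\eta>0$ we get
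\[
\gamma\in S(u+\eta u')=B\bigl(x,\rho(u)+\eta\rho(u')\bigr).
\]
As $\rho(u')$ is positive, this forces $a=0$.
\end{proof}

\begin{lemma}\label{lem:shell}
There is an integer $C_0\geq0$ with the following property. Suppose that $g\in U_{C_0}$ and $n\in\sigma$ satisfy $v(x_i(g))\geq\rho_i(n)$ for all $i$, with equality for at least one $i$. Then $v(f_j(g))\leq n_j+C_0$ for some $j$.
\end{lemma}

\begin{proof}
Otherwise there are $g^{(k)}\to0$ and $n^{(k)}\in\sigma$ satisfying the hypothesis, with $v(f_j(g^{(k)}))-n^{(k)}_j\to\infty$ for every $j$. Write $n^{(k)}=\sum_lc^{(k)}_lu_l$ with $c_l^{(k)}\geq0$. Passing to a subsequence, we may assume that $c_l^{(k)}\to\infty$ for $l$ in some set $\Lambda$ and that the other coefficients are bounded. Set
\[
m^{(k)}=\sum_{l\in\Lambda}\lfloor c_l^{(k)}\rfloor u_l,\qquad u=\sum_{l\in\Lambda}u_l .
\]
Then $n^{(k)}-m^{(k)}$ is a bounded sequence in $\sigma$. A linear form that is non-negative on $\sigma$ vanishes at every $m^{(k)}$ if it vanishes at $u$, and otherwise tends to $\infty$ along the $m^{(k)}$.

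Put $a_i^{(k)}=t^{-\rho_i(m^{(k)})}x_i(g^{(k)})$. By hypothesis $a^{(k)}\in R^d$ and $v(a^{(k)})$ is bounded. Since $R^d$ is compact, we may assume that $a^{(k)}$ converges to some $a\neq0$. If $\rho_i(u)=0$ then $a_i=\lim x_i(g^{(k)})=0$. Now
\[
t^{-m_j^{(k)}}f_j(g^{(k)})=\sum_{\alpha\in F_j}t^{\ell_{j,\alpha}(m^{(k)})}\,(a^{(k)})^\alpha\,h_{j,\alpha}(g^{(k)}).
\]
For every $j$ the left side tends to $0$, while the right side tends to the sum in Lemma~\ref{lem:faces}. This contradicts that lemma.
\end{proof}

\begin{proposition}\label{prop:contain}
There is an integer $C$ with the following property. If $n\in\sigma$ has all entries at least $C$, and if $g\in U_C$ satisfies $v(f_j(g))\geq n_j$ for $0\leq j\leq r$, then $v(x_i(g))\geq\rho_i(n)-C$ for all $i$.
\end{proposition}

\begin{proof}
Take $C>(C_0+1)\sum_l|u_l|$, large enough that $v(x)\geq0$ on $U_C$. Write $n=\sum c_lu_l$ with $c_l\geq0$, and set
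\[
n'=\sum_l\max(c_l-C_0-1,0)\,u_l\in\sigma .
\]
Since $n_j\geq C$, for each $j$ there is an $l$ such that $c_l>C_0+1$ and the $j$-th entry of $u_l$ is at least $1$. Hence $v(f_j(g))\geq n_j>n'_j+C_0$ for all $j$.

Suppose that $v(x_i(g))<\rho_i(n')$ for some $i$. Then $g$ and $\lambda n'$ satisfy the hypothesis of Lemma~\ref{lem:shell} for some rational $\lambda\in[0,1)$. This gives $v(f_j(g))\leq n'_j+C_0$ for some $j$, a contradiction. So $v(x_i(g))\geq\rho_i(n')$ for all $i$. As $n-n'$ is bounded independently of $n$, the proposition follows after enlarging $C$.
\end{proof}

\subsection{Local volumes}\label{ssec:local}

Let $d_j$ be the length of the tuple $f_j$, and let $\vol$ be the Haar measure on $K^d$ in the coordinates $z$, with $\vol(R^d)=1$.

\begin{proposition}\label{prop:local}
Let $W\subset R^{d_1}\times\cdots\times R^{d_r}$ be compact and open. For every sufficiently large integer $c$, the function
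\[
V(n_1,\ldots,n_r)=\vol\bigl\{g\in U_c\mid(t^{-n_1}f_1(g),\ldots,t^{-n_r}f_r(g))\in W\bigr\}
\]
on $\ZZ^r$ is monomial.
\end{proposition}

\begin{proof}
Choose $\kappa\geq1$ so that $W$ is a union of classes modulo $t^\kappa$. Choose $C$ so that Proposition~\ref{prop:contain} holds for all the triples. For large $c\geq C$ we have $v(f_j)\geq C+\kappa$ on $U_c$, so $V$ is unchanged when each $n_j$ is replaced by $\max(n_j,C)$. We may therefore restrict to $n_j\geq C$.

Set $n_0=c$ and $n=(n_0,\ldots,n_r)$. The set to be measured is then defined by
\begin{equation}\label{eq:cond}
\bigl(t^{-n_j}f_j(g)\bigr)_{0\leq j\leq r}\in R^d\times W .
\end{equation}
The integer points of a cone form a Presburger set, so we may also restrict to $n\in\sigma$ for a single triple $(\sigma,x,\rho)$. Put
\[
b_i(n)=\lfloor\rho_i(n)\rfloor-C,\qquad e_{j,\alpha}(n)=\alpha\cdot b(n)-n_j .
\]
Since $\ell_{j,\alpha}(n)\geq0$, we have $e_{j,\alpha}(n)\geq-C_1$ for a constant $C_1$ independent of $n$ and $c$.

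By Proposition~\ref{prop:contain}, every $g$ satisfying \eqref{eq:cond} lies in the polydisc
\[
x_i=t^{b_i(n)}a_i,\qquad a\in R^d .
\]
We have $b_i(n)\geq c-C$. So if $c$ is large, then on this polydisc the Jacobian of $x$ has the same absolute value as at the origin, and $h_{j,\alpha}\equiv h_{j,\alpha}(0)$ modulo $t^{C_1+\kappa}R$. It follows from \eqref{eq:expand} that
\[
t^{-n_j}f_j(g)\equiv\sum_{\alpha\in F_j}t^{e_{j,\alpha}(n)}a^\alpha h_{j,\alpha}(0)\pmod{t^\kappa R}.
\]
There is a constant $C_2$ such that terms with $e_{j,\alpha}(n)\geq C_2$ vanish modulo $t^\kappa R$. Hence the compact open set
\begin{equation}\label{eq:Sigma}
\Sigma(n)=\{a\in R^d\mid\text{\eqref{eq:cond} holds}\}
\end{equation}
depends only on the integers $\min(e_{j,\alpha}(n),C_2)$. These take finitely many values, each on a Presburger set. Up to a fixed power of $q$ we have $V=q^{-|b(n)|}\vol\Sigma(n)$, and $|b(n)|$ is affine on congruence classes. Thus $V$ is monomial.
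\end{proof}

\subsection{Rationality of zeta functions}\label{ssec:zeta}

\begin{theorem}\label{thm:zeta}
Let $Y$ be a smooth $K$-variety with a nowhere vanishing form $\omega$ of top degree, and let $\Omega\subset Y(K)$ be compact and open. Let $f_j:Y\to\mathbb A^{d_j}$, for $1\leq j\leq r$, be morphisms whose zero schemes are of group type.
\begin{enumerate}
\item For every compact open $W\subset\prod_jR^{d_j}$, the $|\omega|$-volume of
\[
\bigl\{g\in\Omega\mid(t^{-n_1}f_1(g),\ldots,t^{-n_r}f_r(g))\in W\bigr\}
\]
is a finite sum of monomial functions of $n\in\ZZ^r$.
\item For every locally constant $\Phi:\prod_jR^{d_j}\to\mathbb C$, the integral
\[
\int\Phi(\ac f_1,\ldots,\ac f_r)\,\|f_1\|^{s_1}\cdots\|f_r\|^{s_r}\,|\omega|\qquad(\operatorname{Re}s_j>0),
\]
taken over the points of $\Omega$ at which no $f_j$ vanishes, is a rational function of the $T_j=q^{-s_j}$. Its denominator is a product of factors $1-q^aT^b$ with $a\in\ZZ$ and $b\in\NN^r\setminus\{0\}$.
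\end{enumerate}
\end{theorem}

\begin{proof}
The case $\dim Y=0$ is trivial. For (1), after partitioning $\Omega$ we may assume that \'etale coordinates identify it with a compact open subset of $K^d$, on which $|\omega|$ is a power of $q$ times Haar measure. We may also assume that $W=\prod_jW_j$ is a single class modulo $t^\kappa$, with $\kappa\geq1$.

Let $\xi\in\Omega$. If $f_j(\xi)\neq0$, set $\nu=v(f_j(\xi))$. On a small ball about $\xi$ we have $f_j\equiv f_j(\xi)$ modulo $t^{\nu+\kappa}$, so the condition $t^{-n_j}f_j(g)\in W_j$ does not depend on $g$. It is false for $n_j>\nu$ and independent of $n_j$ for $n_j\leq\nu-\kappa$, so it is a Presburger condition. Proposition~\ref{prop:local} applies to the remaining indices $j$. The volume is therefore monomial when $\Omega$ is replaced by any sufficiently small ball about $\xi$. Finitely many such balls cover $\Omega$. Any two balls are nested or disjoint, so we may extract a partition. This proves (1).

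For (2) we may assume that $\Phi$ is the characteristic function of a compact open set $W\subset\prod_j(R^{d_j}\setminus tR^{d_j})$. The integral is then $\sum_nV(n)T^n$, with $V(n)$ the volume in (1). The $f_j$ are bounded on $\Omega$, so $V$ is supported on a translate of $\NN^r$. Now apply Lemma~\ref{lem:presburger}.
\end{proof}

\begin{corollary}\label{cor:additive}
Let $f=\prod_j(F_j-c_j)$, where the $F_j\in K[z_1,\ldots,z_d]$ are non-zero additive polynomials and $c_j\in K$. For every continuous character $\chi:R^\times\to\mathbb C^\times$, Igusa's zeta function $\int_{R^d}\chi(\ac f)\,|f|^s\,dz$ is a rational function of $q^{-s}$.
\end{corollary}

\begin{proof}
The schemes $F_j=c_j$ are of group type by Example~\ref{eg:cosets}. Since $\ac$ is multiplicative, we may apply Theorem~\ref{thm:zeta} and set every $s_j$ equal to $s$.
\end{proof}

\begin{remark}
The proof needs one group law to serve for all the subschemes through a given point. For instance, $x+y=z$ and $xy=z$ define subgroups of $\Ga^3$ and of $\Gm^3$ respectively, but Theorem~\ref{thm:zeta} does not cover arbitrary systems that mix equations of these two kinds.
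\end{remark}

\subsection{The case of one subgroup}\label{ssec:one}

We return to the local situation, with $r=1$ and $I=I_1\neq0$. Choose a triple $(\sigma,x,\rho)$ with $(0,1)\in\sigma$. For fixed $c>0$ we then have $(c,n)\in\sigma$ for all large $n$. Since $\rho_i\geq n_0$ on $\sigma$, we may reorder the coordinates so that
\[
\rho_i(n_0,n_1)=n_1/p^{m_i}\quad(i\leq k),\qquad\rho_i(n_0,n_1)=n_0\quad(i>k).
\]
Here $k\geq1$, because $\alpha\cdot\rho(0,1)\geq1$ for $\alpha\in F_1$. We call $m_1,\ldots,m_k$ the \emph{exponents} of $I$. By Lemma~\ref{lem:compare} they can be read from the boxes $S(1,n)$ for large $n$, so they depend only on the isomorphism class of $(\hA,I)$. Let $M$ be the largest exponent.

For $g\in U_c$, let $\delta(g)$ be the supremum of $v(g-g')$ over the zeros $g'\in U_c$ of $f_1$. Set
\[
\Omega(n)=\{g\in U_c\mid v(f_1(g))\geq n\},\qquad D(n)=\min_{g\in\Omega(n)}\delta(g).
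\]

\begin{proposition}\label{prop:one}
For every sufficiently large $c$:
\begin{enumerate}
\item the zeros of $f_1$ in $U_c$ form the submanifold $x_1=\cdots=x_k=0$;
\item the number of exponents equal to $0$ is the dimension of the image of $I$ in $\m/\m^2$;
\item $\vol\Omega(n+p^M)=q^{-\sum_ip^{M-m_i}}\vol\Omega(n)$ for all large $n$;
\item $D(n)$ is finite and $D(n+p^M)=D(n)+1$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $x^\alpha$ with $\alpha\in F_1$ involves one of $x_1,\ldots,x_k$, so $f_1$ vanishes on the submanifold in (1). The converse follows from Proposition~\ref{prop:contain}, applied to $(c,n)$ as $n\to\infty$.

Since $\alpha\cdot\rho(0,1)\geq1$ for $\alpha\in F_1$, the linear part of $f_1$ involves only the $x_i$ with $i\leq k$ and $m_i=0$. Apply Lemma~\ref{lem:faces} to $u=(0,1)$ and any non-zero $a$ supported on these coordinates. The sum for $j=0$ vanishes, and the sum for $j=1$ is the value at $a$ of the linear part of $f_1$. So this linear part is injective on the span of these coordinates, which proves (2).

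Now use the notation from the proof of Proposition~\ref{prop:local}, with $W=R^{d_1}$, regarding $b_i$, $e_{j,\alpha}$ and $\Sigma$ as functions of $n=n_1$. Replacing $n$ by $n+p^M$ increases $b_i$ by $p^{M-m_i}$ for $i\leq k$ and leaves the other $b_i$ unchanged. It increases $e_{j,\alpha}$ by $\ell_{j,\alpha}(0,p^M)\geq0$. So each $e_{j,\alpha}$ either has period $p^M$ or tends to $\infty$. Hence the sets \eqref{eq:Sigma} satisfy $\Sigma(n+p^M)=\Sigma(n)$ for large $n$. This proves (3).

Let $L$ be the linear part of $z$ as a function of $x$. For large $c$, the map $g\mapsto Lx(g)$ is an isometry of $U_c$ onto itself. By (1) it follows that $\delta(g)=\nu(x_1(g),\ldots,x_k(g))$, where $q^{-\nu}$ is the quotient norm on $K^k$ of the norm $\|Lx\|$ on $K^d$. For $a\in R^d$, let $a'\in K^k$ be obtained from $(a_1,\ldots,a_k)$ by setting to zero the entries with $m_i<M$. The set $\Sigma(n)$ is open and contains $0$, so the minimum of $\nu(a')$ over it is finite. This minimum has period $p^M$ for large $n$.

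When $m_i=M$ we have $b_i(n)=\lfloor n/p^M\rfloor-C$. When $m_i<M$, the excess of $b_i(n)$ over this number tends to $\infty$. The ultrametric inequality therefore gives, for large $n$,
\[
D(n)=\lfloor n/p^M\rfloor-C+\min_{a\in\Sigma(n)}\nu(a').
\]
This proves (4).
\end{proof}

Let $H$ be a group scheme of finite type over $K$. Embed an affine neighbourhood of the identity in $\mathbb A^d$, with $d$ large and the identity at the origin. By Lemma~\ref{lem:embed} its ideal $I$ is non-zero and of group type. We define the \emph{exponents of $H$} to be the non-zero exponents $m_1,\ldots,m_e$ of $I$.

For fixed $d$ these do not depend on the embedding, by Lemma~\ref{lem:embed}. Adjoining a new variable to both $\hA$ and $I$ adds the weight $n$ to the box $S(1,n)$, and so adds an exponent equal to $0$. Thus they do not depend on $d$ either. By parts (1) and (2) of Proposition~\ref{prop:one}, $H(K)$ is an analytic manifold and $e=\dim\Lie H-\dim H(K)$.

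\subsection{Poincar\'e series and Greenberg functions}\label{ssec:poincare}

\begin{theorem}\label{thm:poincare}
Let $H$ be a group scheme of finite type over $K$, with exponents $m_1,\ldots,m_e$. Set $M=\max(0,m_1,\ldots,m_e)$ and $a_H=\dim\Lie H-\sum_ip^{-m_i}$. Let $X$ be a scheme of finite type over $R$ whose generic fibre is a torsor under $H$. Then for all large $n$,
\[
\#X(R/t^{n+p^M})=q^{p^Ma_H}\,\#X(R/t^n).
\]
In particular $P_X(T)$ is rational. If $X(R)$ is not empty, then $\beta_X(n)-p^Mn$ is constant for large $n$.
\end{theorem}

\begin{proof}
For each of the finitely many $y\in X(\Fq)$, choose an affine neighbourhood of $y$ and embed it in $\mathbb A^d_R$, with a tuple of equations $f$. We use the same large $d$ for every $y$. Let $\Omega_y\subset R^d$ be the residue class of $y$. For $n\geq1$ the ring $R/t^n$ is local, so the number of points of $X(R/t^n)$ above $y$ is
\[
q^{dn}\vol\{g\in\Omega_y\mid v(f(g))\geq n\}.
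\]

At any zero $\xi\in\Omega_y$ of $f$, the torsor structure identifies $(X_K,\xi)$ with $(H,1)$. By Lemma~\ref{lem:embed}, the ideal generated by $f$ at $\xi$ is of group type. Its exponents are $m_1,\ldots,m_e$ together with $d-\dim\Lie H$ zeros. As in the proof of Theorem~\ref{thm:zeta}, we may partition $\Omega_y$ into finitely many balls of two kinds: balls on which $f$ has no zero, and balls centred at zeros of $f$ on which Proposition~\ref{prop:one} holds. Those of the first kind contribute nothing for large $n$. When a large $n$ increases by $p^M$, the contribution of each of the others is multiplied by $q$ to the power
\[
dp^M-(d-\dim\Lie H)p^M-\sum_{i=1}^ep^{M-m_i}=p^Ma_H .
\]
This proves the recurrence.

Suppose now that $X(R)$ is not empty, so that there is a ball of the second kind. Let $D_X$ be the minimum, over all $y$ and all such balls, of the functions $D$ of Proposition~\ref{prop:one}. It is non-decreasing, and $D_X(m+p^M)=D_X(m)+1$ for large $m$.

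Let $m\geq n$, with $n$ large. A point of $X(R/t^m)$ is represented by some $g$ with $v(f(g))\geq m$ in a ball of the second kind. Its image in $X(R/t^n)$ comes from $X(R)$ if and only if $\delta(g)\geq n$. Hence $\beta_X(n)=\max(n,\beta'(n))$, where $\beta'(n)$ is the least $m$ with $D_X(m)\geq n$. For large $n$ we have $\beta'(n+1)=\beta'(n)+p^M$, and the last claim follows.
\end{proof}

\begin{example}\label{eg:main}
Let $X\subset\Ga^2$ be defined over $R$ by $F=u^p+y^{p^2}+tu^{p^2}$, and let $H=X_K$. In terms of $x=u+y^p$ we have $F=x^p+tx^{p^2}-ty^{p^3}$. So $v(F)=\min(p\,v(x),\,1+p^3v(y))$ on $R^2$, and for $n\geq1$
\[
\#X(R/t^n)=q^{2n-\lceil n/p\rceil-\lceil(n-1)/p^3\rceil},\qquad\beta_X(n)=p^3(n-1)+2 .
\]
The exponents of $H$ are $1$ and $3$, so $p^M$ exceeds the degree of the equation. Over $K(t^{1/p})$ we have $F=(u+y^p+t^{1/p}u^p)^p$, and the only exponent is $1$. Thus the exponents are not geometric invariants of $H$.
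\end{example}

\section{Orbits and definable families}\label{sec:applications}

\subsection{Orbits}\label{ssec:orbits}

\begin{corollary}\label{cor:orbits}
Let $G$ be a group scheme of finite type over $R$, acting on an $R$-scheme $X$ of finite type, and let $\xi\in X(R)$. Let $N_n$ be the size of the $G(R/t^n)$-orbit of $\xi$ in $X(R/t^n)$. Then there are integers $a$ and $M\geq0$ with $N_{n+p^M}=q^aN_n$ for all large $n$. In particular $\sum_nN_nT^n$ is rational.
\end{corollary}

\begin{proof}
The stabilizer $G_\xi$ is a group scheme of finite type over $R$, and $N_n=\#G(R/t^n)/\#G_\xi(R/t^n)$. Apply Theorem~\ref{thm:poincare} to both groups.
\end{proof}

If $G$ is smooth then $G(R)\to G(R/t^n)$ is surjective, so $N_n$ is the number of classes modulo $t^n$ that meet the orbit $G(R)\xi$. This includes the image of $G(R)$ under any homomorphism of group schemes of finite type, separable or not.

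\subsection{Definable families}\label{ssec:definable}

Let $G$ be a smooth group scheme of finite type over $R$. Set $\Gamma=G(R)$ and give each $\Gamma^k$ its Haar probability measure. We consider families $\mathcal D(n)\subset\Gamma^k$ indexed by $n\in\NN^r$.

\begin{definition}
A family is \emph{atomic} if it has the form
\[
\{g\in\Gamma^k\mid a^{-1}g\bmod t^{n_j}\text{ lies in }H(R/t^{n_j})\},
\]
for some closed subgroup scheme $H\subset G^k$, some $a\in\Gamma^k$ and some $j$. It is \emph{basic} if it is the image of a finite intersection of atomic families under a projection $\Gamma^{k+l}\to\Gamma^k$. It is \emph{definable} if it is obtained from atomic families by finitely many Boolean operations and projections.
\end{definition}

Basic families are closed under finite intersections and projections. If $\mathcal B$ is basic, write $\mathcal B^\circ$ for the family of open subgroups obtained by replacing each $a$ in its presentation by $1$. Then $\mathcal B(n)$ is either empty or a left coset of $\mathcal B^\circ(n)$.

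\begin{lemma}\label{lem:basic}
The volume of a basic family is a monomial function.
\end{lemma}

\begin{proof}
First let $\mathcal B$ be a finite intersection of atomic families. On each residue class of $\Gamma^k$ it is defined by conditions $v(f(g))\geq n_j$, where $f$ is a tuple of local equations for a coset $aH$. Haar measure is a rational multiple of the measure attached to an invariant form. So by Example~\ref{eg:cosets} and Theorem~\ref{thm:zeta}, the volume of $\mathcal B(n)\cap\Omega$ is a sum of monomial functions for every compact open $\Omega\subset\Gamma^k$. An open set is empty exactly when its volume is zero. Hence, by Lemma~\ref{lem:presburger}, the condition that $\mathcal B(n)$ meets $\Omega$ is Presburger.

Choose \'etale coordinates over $R$ along the identity section of $G^k$. The ball $U_c$ is then the congruence subgroup of level $c$. For large $c$, the volume of $\mathcal B^\circ(n)\cap U_c$ is monomial by Proposition~\ref{prop:local}. The index of this subgroup in $\mathcal B^\circ(n)$ is the number of cosets of $U_c$ that meet $\mathcal B^\circ(n)$. By the previous paragraph, this number is constant on the pieces of a finite Presburger partition. So $\vol\mathcal B^\circ(n)$ is monomial.

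A general basic family is $\pr\mathcal B$, with $\mathcal B\subset\Gamma^{k+l}$ as above. It is non-empty on a Presburger set, and there its volume is
\[
\vol\mathcal B^\circ(n)\big/\vol\{h\in\Gamma^l\mid(1,h)\in\mathcal B^\circ(n)\}.
\]
The denominator is again the volume of an intersection of atomic families of subgroups. So the quotient is monomial.
\end{proof}

\begin{theorem}\label{thm:definable}
If $\mathcal D$ is a definable family, then $\sum_{n\in\NN^r}\vol\mathcal D(n)\,T^n$ is a rational function.
\end{theorem}

\begin{proof}
We claim that, on each piece of some finite Presburger partition of $\NN^r$, the family $\mathcal D$ is a Boolean combination of basic families. The theorem then follows from inclusion--exclusion and Lemmas~\ref{lem:basic} and~\ref{lem:presburger}.

By induction on the construction of $\mathcal D$, it is enough to prove the claim for the image under $\pr:\Gamma^{k+1}\to\Gamma^k$ of
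\[
\mathcal E=\mathcal B_0\setminus(\mathcal B_1\cup\cdots\cup\mathcal B_s),
\]
with all $\mathcal B_i$ basic. For $J\subset\{1,\ldots,s\}$ set $\mathcal B_J=\mathcal B_0\cap\bigcap_{i\in J}\mathcal B_i$. Every non-empty fibre of $\mathcal B_J(n)\to\Gamma^k$ has volume
\[
\phi_J(n)=\vol\mathcal B_J^\circ(n)\big/\vol\pr\mathcal B_J^\circ(n),
\]
which is monomial by Lemma~\ref{lem:basic}. The fibre of $\mathcal E(n)$ over $g$ is open, so it is non-empty if and only if its volume
\[
\sum_{J:\ g\in\pr\mathcal B_J(n)}(-1)^{\#J}\phi_J(n)
\]
is non-zero. Only finitely many functions of $n$ arise as subsums of $\sum_J(-1)^{\#J}\phi_J$. By Lemma~\ref{lem:presburger} there is a finite Presburger partition on each piece of which every one of them vanishes identically or nowhere. On such a piece, whether $g$ lies in $\pr\mathcal E(n)$ depends only on which of the sets $\pr\mathcal B_J(n)$ contain $g$. This proves the claim.
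\end{proof}

\begin{example}
Take $G=\Ga$, let $F$ be an additive polynomial over $R$ and let $c\in R$. The congruence $F(x)\equiv c$ modulo $t^{n_j}$ is basic, since it says that some $y$ satisfies both $F(x)\equiv y$ and $y\equiv c$. So Theorem~\ref{thm:definable} applies to every formula built from such congruences with Boolean connectives and quantifiers over $R$.
\end{example}

\end{document}
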